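\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rem}{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\newcommand{\proof}{\paragraph{Proof}}
\newcommand{\inter}[1]{\subsection*{\hfill{\normalsize\slshape #1}\hfill\mbox{}}}

\begin{document}

\title{Cartan's theorem B for quojection bundles,\\
infinite dimensional monodromy\\
and the fundamental principle for discrete groups}
\author{Claude}
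\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Cartan's theorems A and B for holomorphic bundles on a Stein
manifold whose fibre is a quojection, that is, a surjective projective
limit of Banach spaces. As a consequence, the holomorphic functions on a
Galois covering of a Stein manifold form an injective cogenerator over
the group algebra of the covering group, whatever this group may be.
This solves Riemann's monodromy problem for all representations of
countable dimension, and extends the fundamental principle of Ehrenpreis
to all linear systems of difference equations with constant coefficients
on such a covering.
\end{abstract}

\tableofcontents

\section{Introduction}

We study two existence problems for holomorphic functions on a Galois
covering $Y$ of a Stein manifold $X$, with group $\Gamma$. The first is
Riemann's problem of finding multivalued functions with given monodromy,
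when the monodromy representation has infinite dimension. The second is
to decide when a system
\begin{equation}\label{system}
\sum_j a_{ij}u_j=f_i,\qquad a_{ij}\in\C[\Gamma],\quad f_i\in\OO(Y),
\end{equation}
has a holomorphic solution. Both depend on whether Cartan's theorem B
holds for holomorphic bundles on $X$ whose fibre is the product $\C^\N$.

For a representation of finite dimension the bundle has finite rank, and
the theory of coherent sheaves applies. R\"ohrl [R] treated Riemann's
problem on Riemann surfaces by means of such bundles. Bungart [Bu]
extended theorems A and B to bundles with a Banach fibre, and Leiterer
[L] to a large class of sheaves built from these. Banach methods have
been applied to functions with growth conditions on coverings of Stein
manifolds by Brudnyi and Kinzebulatov (see [Br], [BK]). For a general
Fr\'echet fibre both theorems are false, as follows from Skoda's
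counterexample [Sk] to the problem of Serre.

The study of (\ref{system}) goes back to Guichard [Gu], who solved
$u(z+1)-u(z)=f(z)$ in entire functions. Malgrange [M] showed that every
nonzero convolution operator on entire functions is surjective. For
systems of differential equations with constant coefficients, the
fundamental principle of Ehrenpreis [E] and Palamodov [P] implies that
the algebraic compatibility conditions are sufficient for solvability.
In the language of Oberst [O], the function space is an injective
cogenerator over the ring of operators. These theorems concern commuting
operators, and their general forms rest on the Fourier transform.

Here we prove theorems A and B for every bundle whose fibre is a
quojection. This class of Fr\'echet spaces contains the Banach spaces,
the space $\C^\N$, and the space of continuous functions on any locally
compact, $\sigma$-compact space. We deduce that every representation of
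$\Gamma$ of countable dimension occurs in $\OO(Y)$, and that
(\ref{system}) is solvable as soon as it is algebraically compatible.
There is no hypothesis on the group, on the number of equations, or on
the growth of the data. As far as we know, the question was open for the
fibre $\C^\N$, and for the system (\ref{system}) with a general
noncommutative group. We do not determine all the Fr\'echet fibres for
which theorem B holds.

The paper is arranged in the following way. Section 2 introduces
quojection bundles. The filtration of the fibre is not preserved by the
transition functions, but it is preserved up to a shift on compact sets.
We also attach to a bundle $E$ another quojection bundle, whose sections
are the bounded families of sections of $E$.

In section 3, we exhaust $X$ by attaching small convex pieces, following
the bumping method of Grauert [G] and Andreotti--Grauert [AG]. The point
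to be checked is that the shift of the filtration stays under control
(proposition \ref{sweep}).

In section 4, we prove the vanishing and interpolation theorem (theorem
\ref{main}). The classical method uses at this stage the theorem of
L.~Schwartz on compact perturbations, which is not available since our
restriction maps are not compact. Its place is taken by lemma
\ref{bounded}, which says that they are bounded modulo each step of the
filtration.

Section 5 contains the solution of the monodromy problem (theorem
\ref{RH}), and section 6 the fundamental principle (theorem \ref{FP} and
corollary \ref{systems}).

In section 7, we show that the hypotheses on the fibre and on the base
cannot be omitted, and that the bundles which occur are in general not
trivial.

\section{Quojection bundles}

All vector spaces are complex, and all manifolds are second countable.

\inter{Quojections}

The following terminology is that of Bellenot and Dubinsky [BD].

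\begin{definition}\rm
A {\sl quojection} is a Fr\'echet space $F$ with closed subspaces
$F=F^0\supset F^1\supset F^2\supset\cdots$ such that each quotient
$F_k=F/F^k$ is a Banach space, and $F\to\varprojlim F_k$ is a topological
isomorphism.
\end{definition}

We write $\|v\|_k$ for the norm of the image of $v$ in $F_k$. Every
continuous seminorm on $F$ is bounded by a multiple of some
$\|\cdot\|_k$, and so vanishes on some $F^k$.

\paragraph{Examples} A countable product of Banach spaces is a
quojection. In particular this holds for the dual $M^*$ of a vector space
$M$ of countable dimension, with the topology of pointwise convergence.
(Countable will always include finite.) If $T$ is a locally compact,
$\sigma$-compact Hausdorff space, then $C(T)$ is a quojection by the
Tietze extension theorem.

\bigskip
For a Fr\'echet space $G$ and a set $I$, let $\ell^\infty(I,G)$ be the
space of bounded families $(v_\iota)_{\iota\in I}$ in $G$. It is a
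Fr\'echet space for the seminorms $\sup_\iota p(v_\iota)$, where $p$ runs
over the continuous seminorms of $G$.

\begin{lemma}\label{linfty}
If $F$ is a quojection, then so is $\ell^\infty(I,F)$, with subspaces
$\ell^\infty(I,F^k)$ and quotients $\ell^\infty(I,F_k)$.
\end{lemma}

\proof Clearly $\ell^\infty(I,F)=\varprojlim\ell^\infty(I,F_k)$. By the
open mapping theorem, a bounded family in $F_k$ lifts to a bounded family
in $F_{k+1}$. Repeating this, we lift it to a bounded family in $F$.

\inter{Forms with values in a Fr\'echet space}

For a complex manifold $U$ and a Fr\'echet space $G$, let $\A^q(U,G)$ be
the Fr\'echet space of smooth $G$-valued $(0,q)$-forms, $Z^q(U,G)$ the
subspace of $\db$-closed forms, and $\OO(U,G)=Z^0(U,G)$. We shall use the
following standard facts.

\medskip
(F1) If $U$ is Stein and $q\ge1$, then
$\db:\A^{q-1}(U,G)\to Z^q(U,G)$ is surjective.

(F2) If $U\subset U'$ is open and $\OO(U')\to\OO(U)$ has dense image,
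then so has $\OO(U',G)\to\OO(U,G)$.

(F3) If $G\to G'$ is a continuous linear surjection of Fr\'echet spaces,
then $\A^q(U,G)\to\A^q(U,G')$ is surjective.

(F4) $\A^q(U,\ell^\infty(I,G))=\ell^\infty(I,\A^q(U,G))$ as Fr\'echet
spaces.

\medskip\noindent
The first three follow from the scalar case by Grothendieck's theory of
tensor products: the spaces $\A^q(U)$ and $\OO(U)$ are nuclear, the
$G$-valued spaces are their completed tensor products with $G$, and such
products preserve exact sequences and dense images (see [T], chapters 43,
44, 50 and 51). The fourth follows from Taylor's formula, as a bounded
family has locally uniform bounds on each derivative.

\inter{Bundles}

\begin{definition}\rm
A {\sl holomorphic bundle} $E$ with Fr\'echet fibre $F$ on a complex
manifold $X$ is given by an open cover $(U_\alpha)$ and a cocycle of maps
$g_{\alpha\beta}$ from $U_\alpha\cap U_\beta$ to the group of continuous
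linear automorphisms of $F$, such that $x\mapsto g_{\alpha\beta}(x)v$ is
holomorphic for each $v\in F$. We call $E$ a {\sl quojection bundle} if
$F$ is a quojection.
\end{definition}

By the Banach--Steinhaus theorem, the operators $g_{\alpha\beta}(x)$ are
equicontinuous when $x$ runs over a compact set. By Cauchy's formula, the
same holds for each of their derivatives. Hence they act continuously on
smooth forms and commute with $\db$, and we get Fr\'echet spaces
$\A^q(U,E)$ and $Z^q(U,E)$ for $U\subset X$ open. We denote by $\E$ the
sheaf of holomorphic sections. By (F1) the smooth forms give a fine
resolution of $\E$, so they compute $H^q(U,\E)$.

\rem\label{families}
Let $I$ be a set. If $(v_\iota)$ is a bounded family in $F$, the maps
$x\mapsto g_{\alpha\beta}(x)v_\iota$ are locally uniformly bounded, so by
Cauchy's estimates they define a holomorphic map into
$\ell^\infty(I,F)$. The same cocycle therefore defines a bundle $E_I$
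with fibre $\ell^\infty(I,F)$. By (F4),
$$\A^q(U,E_I)=\ell^\infty(I,\A^q(U,E)).$$
If $E$ is a quojection bundle then so is $E_I$, by lemma \ref{linfty}.

\section{Exhaustion by convex bumps}

In this section and the next, $X$ is a Stein manifold, embedded as a
closed submanifold of some $\C^N$, and $E$ is a bundle on $X$ whose fibre
is a quojection $F$. We call a subset of $X$ {\sl small} if its closure
is compact and lies in an open set over which $E$ is trivial.

\inter{The exhaustion}

\begin{lemma}\label{convex}
There exist bounded convex open sets $P_1\subset P_2\subset\cdots$ with
union $\C^N$, and for $j\ge2$ real linear forms $\ell_j$ and real numbers
$s_j<t_j$, such that

(1) $P_{j-1}=P_j\cap\{\ell_j<t_j\}$,

(2) the sets $X\cap P_1$ and $X\cap P_j\cap\{\ell_j>s_j\}$ are small.
\end{lemma}

\proof By Lebesgue's covering lemma there is a positive nonincreasing
function $\lambda$ such that every subset of $X\cap\{|z|\le R\}$ of
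diameter at most $\lambda(R)$ is small. Choose $0=r_0<r_1<\cdots$ tending
to infinity so slowly that
$$2\,(r_{n+2}^2-r_{n-1}^2)^{1/2}\le\lambda(r_{n+2})\qquad(n\ge1).$$
For each $n\ge1$ choose finitely many half-spaces
$\{\operatorname{Re}\langle z,e\rangle<r_n\}$, with $|e|=1$, whose
intersection $Q_n$ lies in $\{|z|<r_{n+1}\}$. As $Q_n$ contains
$\{|z|<r_n\}$, the $Q_n$ increase and exhaust $\C^N$. The set $X\cap Q_1$
is small.

We pass from $Q_{n+1}$ down to $Q_n$ by intersecting with these
half-spaces one at a time. Let $(P_j)$ consist of all the sets so
obtained, in increasing order, with $P_1=Q_1$. For the step given by $e$,
put $\ell_j=\operatorname{Re}\langle\cdot,e\rangle$, $s_j=r_{n-1}$ and
$t_j=r_n$. A point $z\in P_j$ with $\ell_j(z)>s_j$ satisfies
$|z|<r_{n+2}$ and $|z-r_{n-1}e|^2\le r_{n+2}^2-r_{n-1}^2$. This gives
(2).

\bigskip
Put $X_0=\emptyset$, $X_j=X\cap P_j$, $B_1=X_1$, and
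$B_j=X_j\cap\{\ell_j>s_j\}$ for $j\ge2$. Let $C_j=X_{j-1}\cap B_j$. Then
$$X_j=X_{j-1}\cup B_j .$$
Each of these sets is a closed submanifold of a convex open subset of
$\C^N$, possibly empty. So it is Stein, its holomorphic functions extend
to that convex set, and they are limits of polynomials. In particular
(F1) applies to $B_j$ and $C_j$, and (F2) applies to $C_j\subset B_j$.

Let $\rho_1=0$. For $j\ge2$ let $\rho_j$ be a smooth function of $\ell_j$
which is $1$ near $\{\ell_j\le s_j\}$ and $0$ near $\{\ell_j\ge t_j\}$.
If $u,v,w$ are forms on $X_{j-1},B_j,C_j$ respectively, then $\rho_ju$,
$(1-\rho_j)v$ and $\db\rho_j\wedge w$ extend by zero to smooth forms on
$X_j$, which depend continuously on $u,v,w$. We have
\begin{equation}\label{glue}
\db\bigl(\rho_ju+(1-\rho_j)v\bigr)
=\rho_j\db u+(1-\rho_j)\db v+\db\rho_j\wedge(u-v).
\end{equation}

\inter{The filtration on forms}

For each $j$ we fix a trivialization $\tau_j$ of $E$ over a neighbourhood
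of the closure of $B_j$. Fix also an integer $J\ge1$. The following
definition depends on $J$.

\begin{definition}\rm
For $U\subset X_J$ open, $N^q_k(U)$ is the space of all $u\in\A^q(U,E)$
such that for every $j\le J$ the form $\tau_ju$ on $U\cap B_j$ has its
values in $F^k$.
\end{definition}

These subspaces decrease with $k$, and $N^q_0(U)=\A^q(U,E)$. They are
stable under $\db$ and under multiplication by smooth scalar forms. As
the $B_j$ with $j\le J$ cover $U$, every continuous seminorm on
$\A^q(U,E)$ vanishes on some $N^q_k(U)$.

\begin{lemma}\label{shift}
For each $k$ there is $k^+\ge k$, with $0^+=0$, having the following
property. If $i,j\le J$, $x\in B_i\cap B_j$, $v\in E_x$ and
$\tau_jv\in F^{k^+}$, then $\tau_iv\in F^k$.
\end{lemma}

\proof The operators $\tau_i\tau_j^{-1}(x)$ are equicontinuous for $x$ in
the compact set $\overline B_i\cap\overline B_j$. So there are $l$ and
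$c$ with $\|\tau_iv\|_k\le c\|\tau_jv\|_l$, and there are only finitely
many pairs $(i,j)$.

\begin{proposition}[Solution with controlled shift]\label{sweep}
Let $0\le j\le J$ and $k\ge0$, and let $k'$ be obtained from $k$ by
applying $j$ times the map $k\mapsto k^+$.

(1) For $q\ge2$, every closed form in $N^q_{k'}(X_j)$ belongs to
$\db N^{q-1}_k(X_j)$.

(2) Every closed form in $N^1_{k'}(X_j)$ belongs to the closure of
$\db N^0_k(X_j)$.
\end{proposition}

\proof We use induction on $j$, the case $j=0$ being empty. Put $l=k^+$,
and let $f\in N^q_{k'}(X_j)$ be closed. Over $B_j$ we identify $E$ with
the trivial bundle by $\tau_j$. Then a form in $N^q_l$ has its values in
$F^l$, and by lemma \ref{shift} a form with values in $F^l$ lies in
$N^q_k$. As $k'\ge l$, (F1) gives an $F^l$-valued form $v$ on $B_j$ with
$\db v=f$.

(1) By induction, $f=\db u$ on $X_{j-1}$ with $u\in N_l^{q-1}(X_{j-1})$.
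On $C_j$ the form $u-v$ is closed, $F^l$-valued and of degree $q-1\ge1$.
So $u-v=\db w$ for an $F^l$-valued form $w$ on $C_j$. By (\ref{glue}),
$$\rho_ju+(1-\rho_j)v+\db\rho_j\wedge w$$
is a primitive of $f$, and it lies in $N_k^{q-1}(X_j)$.

(2) By induction there are $u_n\in N^0_l(X_{j-1})$ with $\db u_n\to f$.
Then $\db(u_n-v)$ tends to $0$ in $Z^1(C_j,F^l)$. By (F1) and the open
mapping theorem there is a sequence $w_n\to0$ in $\A^0(C_j,F^l)$ such
that $u_n-v-w_n$ is holomorphic. Approximating these holomorphic
functions by (F2), we get $h_n\in\OO(B_j,F^l)$ such that $u_n-v-h_n\to0$
in $\A^0(C_j,F^l)$. The sections
$$\rho_ju_n+(1-\rho_j)(v+h_n)$$
lie in $N^0_k(X_j)$, and by (\ref{glue}) their images under $\db$ tend to
$f$.

\rem\label{uniform}
If $k=0$ then $k'=0$, so the proposition applies to all closed forms. It
also applies to the bundle $E_I$ of remark \ref{families}, with the same
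function $k\mapsto k^+$. We shall need two consequences of this.

(a) A bounded family of closed forms in $N^2_{k'}(X_j)$ has a bounded
family of primitives in $N^1_k(X_j)$.

(b) If $(f_\iota)$ is a bounded family in $Z^1(X_j,E)$ and $V$ is a
neighbourhood of $0$ in this space, there is a bounded family $(u_\iota)$
in $\A^0(X_j,E)$ with $f_\iota-\db u_\iota\in V$ for all $\iota$.

\begin{lemma}\label{extend}
For $i\le j$, the restriction $H^1(X_j,\E)\to H^1(X_i,\E)$ is surjective.
\end{lemma}

\proof We may take $i=j-1$. Let $f\in Z^1(X_{j-1},E)$, and write
$f=\db w$ on $C_j$. The section $(1-\rho_j)w$ extends by zero to
$X_{j-1}$. The closed form $f-\db((1-\rho_j)w)$ vanishes where $\ell_j$
is close to $t_j$, so it extends by zero to $X_j$.

\section{Vanishing and interpolation}

\inter{Boundedness modulo the filtration}

Fix $i\ge1$, and choose $J\ge i$ such that $X_J$ contains the compact set
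$\overline X_i$. The spaces $N^q_k$ are formed with this $J$. We write
$$A=\A^0(X_i,E),\qquad Z=Z^1(X_i,E),\qquad Z_k=Z\cap N^1_k(X_i).$$

\begin{lemma}\label{bounded}
For each $k$ there is a bounded set $K\subset Z$ such that, for every
neighbourhood $W$ of $0$ in $A$, the set $\db W+K+Z_k$ is a neighbourhood
of $0$ in $Z$.
\end{lemma}

\proof The indices $\alpha,\beta$ will run from $1$ to $J$. Let
$(\chi_\alpha)$ be a smooth partition of unity on $X_J$ subordinate to
$(B_\alpha)$. Let $R$ be the Fr\'echet space of all
$u=(u_\alpha)\in\prod\A^0(B_\alpha,E)$ such that each $u_\beta-u_\alpha$
is holomorphic on $B_\alpha\cap B_\beta$. For $u\in R$ the forms
$\db u_\alpha$ glue to a closed form $f_u$ on $X_J$, and by (F1) every
element of $Z^1(X_J,E)$ arises in this way. On $X_i$ put
$$\Phi(u)=f_u-\db\Bigl(\sum_\alpha\chi_\alpha u_\alpha\Bigr)
=\sum_{\alpha,\beta}\chi_\beta\,\db\chi_\alpha\,(u_\beta-u_\alpha).$$
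By lemma \ref{extend}, the map $A\oplus R\to Z$ given by
$(w,u)\mapsto\db w+\Phi(u)$ is surjective, hence open. It is therefore
enough to find a neighbourhood $\Omega$ of $0$ in $R$ and a bounded set
$K\subset Z$ with $\Phi(\Omega)\subset K+Z_k$.

Let $l$ be the integer $k'$ of proposition \ref{sweep} for $X_i$, and let
$m=l^+$. Choose open sets $V_{\alpha\beta}$, relatively compact in
$B_\alpha\cap B_\beta$, which contain the compact sets
$\supp\chi_\alpha\cap\supp\chi_\beta\cap\overline X_i$. Let
$$\Omega=\bigl\{u\in R:\ \|\tau_\beta(u_\beta-u_\alpha)\|_m\le1
\text{ on }V_{\alpha\beta}\text{ for all }\alpha,\beta\bigr\}.$$
By Cauchy's estimates, the images of $\tau_\beta(u_\beta-u_\alpha)$ in
$F_m$, for $u\in\Omega$, form a bounded family in
$\A^0(V_{\alpha\beta},F_m)$. By (F4), (F3) and lemma \ref{linfty}, this
family lifts to a bounded family in $\A^0(V_{\alpha\beta},F)$. Thus we
have a bounded family $(c_{\alpha\beta}(u))_{u\in\Omega}$ in
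$\A^0(V_{\alpha\beta},E)$, which by lemma \ref{shift} satisfies
$$c_{\alpha\beta}(u)-(u_\beta-u_\alpha)\in N^0_l(V_{\alpha\beta}).$$
The forms
$$g(u)=\sum_{\alpha,\beta}\chi_\beta\,\db\chi_\alpha\,c_{\alpha\beta}(u)$$
make a bounded family in $\A^1(X_i,E)$, and $g(u)-\Phi(u)\in N^1_l(X_i)$.

As $\Phi(u)$ is closed, the $\db g(u)$ form a bounded family of closed
forms in $N^2_l(X_i)$. By remark \ref{uniform}(a) there is a bounded
family $(\eta(u))$ in $N^1_k(X_i)$ with $\db\eta(u)=\db g(u)$. Let $K$ be
the set of all $g(u)-\eta(u)$. It is a bounded subset of $Z$, and
$\Phi(u)-(g(u)-\eta(u))\in Z_k$ since $l\ge k$.

\begin{proposition}\label{finite}
$H^q(X_i,\E)=0$ for all $q\ge1$.
\end{proposition}

\proof For $q\ge2$ this is proposition \ref{sweep}(1) with $k=0$. For
$q=1$ we use Banach's lemma from the proof of the open mapping theorem: a
continuous linear map of Fr\'echet spaces is surjective if the closure of
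the image of each neighbourhood of $0$ is a neighbourhood of $0$.

Let $W$ be the closed unit ball of a continuous seminorm on $A$, and let
$D$ be the closure of $\db W$ in $Z$. The set $D$ is closed, convex and
balanced. Choose $k$ such that the seminorm vanishes on $N^0_k(X_i)$.
Then $W+N^0_k(X_i)=W$, so proposition \ref{sweep}(2) gives
\begin{equation}\label{absorb}
tD+Z_{k'}=tD\qquad\text{for all }t>0 .
\end{equation}
Let $K$ be the bounded set given by lemma \ref{bounded} for $k'$.
Applying that lemma to $2W$, we see that
$$V=\db W+\tfrac12K+Z_{k'}$$
is a neighbourhood of $0$ in $Z$. By remark \ref{uniform}(b) there is a
bounded family $(u_f)_{f\in K}$ in $A$ with $f-\db u_f\in V$. Being
bounded, this family lies in $cW$ for some $c>0$. Using (\ref{absorb}),
we get
$$K\subset(c+1)D+\tfrac12K .$$
By iteration, $K\subset2(c+1)D+2^{-n}K$ for every $n$. As $K$ is bounded
and $D$ is closed, it follows that $K\subset2(c+1)D$. Hence
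$V\subset(c+2)D$, and $D$ is a neighbourhood of $0$. So $\db:A\to Z$ is
surjective.

\inter{Passage to the limit}

\begin{lemma}\label{runge}
The restriction $\E(X_j)\to\E(X_{j-1})$ has dense image.
\end{lemma}

\proof As $H^1(X_j,\E)=0$, the Mayer--Vietoris map
$\E(X_{j-1})\oplus\E(B_j)\to\E(C_j)$ is surjective, hence open. Let
$h\in\E(X_{j-1})$. By (F2) there are $h_n\in\E(B_j)$ with $h-h_n\to0$ on
$C_j$. So we can write $h-h_n=a_n-b_n$, with $a_n\to0$ in $\E(X_{j-1})$
and $b_n\in\E(B_j)$. The sections $h-a_n$ and $h_n-b_n$ glue to sections
over $X_j$, whose restrictions tend to $h$.

\begin{theorem}\label{main}
Let $E$ be a quojection bundle on a Stein manifold $X$.

(1) $H^q(X,\E)=0$ for all $q\ge1$.

(2) For every closed discrete subset $S\subset X$, the evaluation map
$\E(X)\to\prod_{x\in S}E_x$ is surjective.
\end{theorem}

\proof (1) Choose a subsequence $(U_n)$ of $(X_j)$ with
$\overline U_n\subset U_{n+1}$. Let $f\in Z^q(X,E)$. By proposition
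\ref{finite}, $f$ has a primitive $u_n$ on each $U_n$. We correct these
primitives one after the other.

If $q\ge2$, then $u_{n+1}-u_n=\db w$ on $U_n$, again by proposition
\ref{finite}. Subtract $\db(\chi w)$ from $u_{n+1}$, where $\chi$ has
compact support in $U_n$ and equals $1$ on $U_{n-1}$. Then $u_{n+1}=u_n$
on $U_{n-1}$, and the $u_n$ define a primitive on $X$.

If $q=1$, then $u_{n+1}-u_n$ is holomorphic on $U_n$. Fix a complete
translation invariant metric on each $\E(U_m)$. By lemma \ref{runge} we
can add a holomorphic section to $u_{n+1}$ so that $u_{n+1}-u_n$ is
within $2^{-n}$ of $0$ in $\E(U_m)$ for all $m\le n$. Then the $u_n$
converge to a primitive on $X$.

(2) Like every analytic subset of a Stein manifold, $S$ is the set of
common zeros of finitely many holomorphic functions $h_1,\dots,h_p$.
Consider their Koszul complex on $\E$,
$$0\to\textstyle\bigwedge^p\C^p\otimes\E\to\cdots\to\C^p\otimes\E\to\E\to0 .$$
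Its terms are acyclic by (1). It is exact wherever some $h_a$ is
invertible, so its cohomology sheaves are supported on $S$, and these are
acyclic too. By the two spectral sequences of hypercohomology, taking
global sections commutes with taking the cohomology of this complex. In
particular $\E(X)$ maps onto
$$\Gamma\bigl(X,\E/\textstyle\sum_a h_a\E\bigr)
=\displaystyle\prod_{x\in S}\E_x\big/\textstyle\sum_a h_a\E_x .$$
As the $h_a$ vanish on $S$, this in turn maps onto $\prod_{x\in S}E_x$.

\section{From representations to multivalued functions}

From now on $X$ is a connected Stein manifold of positive dimension, and
$\pi:Y\to X$ is a connected Galois covering with group $\Gamma$. The
group $\Gamma$ is countable. To allow for factors of automorphy, we fix a
holomorphic vector bundle $L$ of finite positive rank on $X$, and put
$$H=H^0(Y,\pi^*L).$$
This is a left $\C[\Gamma]$-module by $(\gamma s)(y)=s(\gamma^{-1}y)$.
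When $L$ is the trivial line bundle, $H=\OO(Y)$.

\begin{definition}\rm
Let $M$ be a left $\C[\Gamma]$-module of countable dimension. Let
$\Gamma$ act on the quojection $M^*$ by
$(\gamma\varphi)(m)=\varphi(\gamma^{-1}m)$. The {\sl bundle associated
to} $M$ is the quojection bundle
$$E_M=\bigl((Y\times M^*)/\Gamma\bigr)\otimes L .$$
\end{definition}

\begin{lemma}\label{dictionary}
(1) There is a natural isomorphism $\E_M(X)=\Hom_{\C[\Gamma]}(M,H)$.

(2) The contravariant functor $M\mapsto\E_M$ is exact.
\end{lemma}

\proof A global section of $E_M$ is a holomorphic family of linear maps
$s(y):M\to L_{\pi(y)}$, for $y\in Y$, with
$s(\gamma^{-1}y)(m)=s(y)(\gamma m)$. Since $M^*$ has the product
topology, $s$ is holomorphic if and only if each $s_m:y\mapsto s(y)(m)$
is. The condition on $s$ reads $\gamma s_m=s_{\gamma m}$. This gives (1).
A short exact sequence of modules splits as a sequence of vector spaces,
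so the associated sequence of bundles is split exact over every evenly
covered open set. This gives (2).

\begin{theorem}[Riemann's problem in countable dimension]\label{RH}
Let $M$ be a representation of $\Gamma$ of countable dimension.

(1) Let $y_1,y_2,\dots$ be points of $Y$ whose images in $X$ are distinct
and form a closed discrete set. Given arbitrary linear maps
$\varphi_n:M\to L_{\pi(y_n)}$, there is a $\Gamma$-equivariant linear map
$m\mapsto s_m$ from $M$ to $H$ with $s_m(y_n)=\varphi_n(m)$ for all $m$
and $n$.

(2) $M$ is isomorphic to a subrepresentation of $H$.
\end{theorem}

\proof Statement (1) is theorem \ref{main}(2) for $E_M$. For (2), let
$(m_n)$ be a basis of $M$. As $X$ is not compact, we can choose points
$y_n$ as in (1), one for each basis vector. Take $\varphi_n$ to be
nonzero on $m_n$ and zero on the other basis vectors. The map given by
(1) is then injective.

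\rem
Take $Y$ to be the universal covering and $L$ trivial. The branches of a
multivalued holomorphic function on $X$ span a cyclic representation of
$\pi_1(X)$. The theorem says that conversely every cyclic representation,
with any choice of generator, comes from such a function.

\rem
Theorem \ref{main} applies in the same way to any representation of
$\Gamma$ by continuous automorphisms of a quojection. For example, let
$\Gamma$ act by homeomorphisms on a locally compact, $\sigma$-compact
Hausdorff space $T$, and use the fibre $C(T)$. We find that on the
lamination $(Y\times T)/\Gamma$ the leafwise Dolbeault cohomology
vanishes in positive degrees, for forms all of whose leafwise derivatives
are continuous.

\section{The fundamental principle}

We keep the notation of section 5. Modules may now have any dimension.

\begin{theorem}\label{FP}
The $\C[\Gamma]$-module $H$ is an injective cogenerator. That is, for
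every left $\C[\Gamma]$-module $M$,

(1) every homomorphism from a submodule of $M$ to $H$ extends to $M$,

(2) for each nonzero $m\in M$ there is a homomorphism $M\to H$ which does
not vanish on $m$.
\end{theorem}

\proof Let $\mathfrak a$ be a left ideal of $\Lambda=\C[\Gamma]$. The
modules $\mathfrak a$, $\Lambda$ and $\Lambda/\mathfrak a$ have countable
dimension, so lemma \ref{dictionary} gives an exact sequence
$$\Hom_\Lambda(\Lambda,H)\to\Hom_\Lambda(\mathfrak a,H)\to
H^1(X,\E_{\Lambda/\mathfrak a}).$$
The last term is zero by theorem \ref{main}(1). Hence $H$ is injective by
Baer's criterion. For (2), embed $\Lambda m$ in $H$ by theorem \ref{RH},
and extend the embedding by (1).

\begin{corollary}\label{systems}
Let $(a_{ij})$ be a matrix over $\C[\Gamma]$, finite or infinite, with
finitely many nonzero entries in each row.

(1) Given $f_i\in H$, the system $\sum_ja_{ij}u_j=f_i$ has a solution in
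$H$ if and only if $\sum_ib_if_i=0$ for every finitely supported family
$(b_i)$ in $\C[\Gamma]$ such that $\sum_ib_ia_{ij}=0$ for all $j$.

(2) A finite equation $\sum_jc_ju_j=0$ holds for all solutions in $H$ of
the homogeneous system if and only if $(c_j)$ is a left linear
combination of the rows of $(a_{ij})$.
\end{corollary}

\proof Let $M$ be the free left module with basis $(e_j)$, and $M'$ the
submodule generated by the elements $\sum_ja_{ij}e_j$. The condition in
(1) says that $\sum_ja_{ij}e_j\mapsto f_i$ defines a homomorphism
$M'\to H$, and a solution is an extension of it to $M$. So (1) follows
from theorem \ref{FP}(1). The solutions of the homogeneous system are the
homomorphisms $M/M'\to H$, so (2) follows from theorem \ref{FP}(2).

\begin{corollary}
Let $\Gamma$ be a torsion free Fuchsian group acting on the unit disc
$\Delta$ with noncompact quotient. Let $\gamma_1,\dots,\gamma_p$ be
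distinct elements of $\Gamma$, and $c_1,\dots,c_p$ complex numbers, not
all zero. Then for every $f\in\OO(\Delta)$ the equation
$$c_1u(\gamma_1z)+\cdots+c_pu(\gamma_pz)=f(z)$$
has a solution $u\in\OO(\Delta)$.
\end{corollary}

\proof The quotient is an open Riemann surface, hence Stein, and $\Gamma$
is free. The group algebra of a free group has no zero divisors, so the
condition in corollary \ref{systems}(1) is empty.

\rem
Suppose that the action on $H$ extends to a group $\Gamma'$ which
contains $\Gamma$ with finite index. Then $H$ is also injective over
$\C[\Gamma']$: extend a given homomorphism $\Gamma$-linearly, and average
over $\Gamma'/\Gamma$. Thus corollary \ref{systems}(1) holds for the
modular group $PSL_2(\Z)$, acting in any even weight on the holomorphic
functions on the upper half plane.

\section{Some limits to the results}

\inter{The fibre}

Skoda [Sk] constructed a holomorphic fibre bundle with fibre $\C^2$ over
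a plane domain $X$, on which every holomorphic function is constant along
the fibres. The holomorphic functions on its fibres form a holomorphic
bundle $E$ on $X$ with Fr\'echet fibre $\OO(\C^2)$, for which
$\E(X)\to E_x$ is not surjective. The exact sequence
$$0\to\E\xrightarrow{\ z-x\ }\E\to E_x\to0$$
then shows that $H^1(X,\E)\ne0$. So both parts of theorem \ref{main} fail
for this nuclear fibre.

\inter{The base}

In theorem \ref{FP} it is not enough to assume that $Y$ is Stein. Indeed,
in that case $H^q(\Gamma,\OO(Y))=H^q(X,\OO_X)$ by the Cartan--Leray
spectral sequence, so the injectivity of $\OO(Y)$ forces
$H^q(X,\OO_X)=0$ for $q\ge1$. Together with theorem \ref{FP}, this shows
that for a torsion free Fuchsian group $\Gamma$ the module $\OO(\Delta)$
is injective if and only if $\Delta/\Gamma$ is not compact.

\inter{Triviality}

On an open Riemann surface every vector bundle of finite rank is trivial,
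and this is how Riemann's problem is solved there in finite dimension.
The next proposition shows that theorem \ref{RH} cannot be obtained in
this way.

\begin{proposition}
Let $\Gamma$ be infinite, let $L$ be the trivial line bundle, and let
$M=\C[\Gamma]$. Then every holomorphic bundle map $E_M\to X\times\C$ is
zero. In particular $E_M$ is not trivial.
\end{proposition}

\proof The fibre of $E_M$ at $x$ is the space of all functions on
$\pi^{-1}(x)$. Let $\mu$ be a bundle map, and let $h(y)$ be its value on
the characteristic function of $y$. Then $h$ is holomorphic on $Y$. Over
a small coordinate ball in $X$ the linear forms $\mu_x$ are
equicontinuous, so they involve only finitely many sheets. Thus $h$
vanishes on a nonempty open set, and hence on all of $Y$. The functions
with finite support are dense in each fibre, so $\mu=0$.

\section*{References}
\addcontentsline{toc}{section}{References}

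[AG] Andreotti, A., Grauert, H. : Th\'eor\`emes de finitude pour la
cohomologie des espaces complexes. Bull. Soc. Math. France 90 (1962)
193--259.

[BD] Bellenot, S. F., Dubinsky, E. : Fr\'echet spaces with nuclear
K\"othe quotients. Trans. Amer. Math. Soc. 273 (1982) 579--594.

[Br] Brudnyi, A. : Holomorphic functions of slow growth on coverings of
pseudoconvex domains in Stein manifolds. arXiv:math/0503408.

[BK] Brudnyi, A., Kinzebulatov, D. : Towards Oka--Cartan theory for
algebras of holomorphic functions on coverings of Stein manifolds I, II.
arXiv:1110.5947, arXiv:1207.0221.

[Bu] Bungart, L. : On analytic fiber bundles I. Holomorphic fiber bundles
with infinite dimensional fibers. Topology 7 (1968) 55--68.

[E] Ehrenpreis, L. : {\sl Fourier analysis in several complex variables},
Wiley-Interscience, 1970.

[G] Grauert, H. : On Levi's problem and the imbedding of real-analytic
manifolds. Ann. of Math. 68 (1958) 460--472.

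[Gu] Guichard, C. : Sur la r\'esolution de l'\'equation aux diff\'erences
finies $G(x+1)-G(x)=H(x)$. Ann. Sci. \'Ecole Norm. Sup. (3) 4 (1887)
361--380.

[L] Leiterer, J. : Banach coherent analytic Fr\'echet sheaves. Math.
Nachr. 85 (1978) 91--109.

[M] Malgrange, B. : Existence et approximation des solutions des
\'equations aux d\'eriv\'ees partielles et des \'equations de
convolution. Ann. Inst. Fourier 6 (1956) 271--355.

[O] Oberst, U. : Multidimensional constant linear systems. Acta Appl.
Math. 20 (1990) 1--175.

[P] Palamodov, V. P. : {\sl Linear differential operators with constant
coefficients}, Springer, 1970.

[R] R\"ohrl, H. : Das Riemann-Hilbertsche Problem der Theorie der
linearen Differentialgleichungen. Math. Ann. 133 (1957) 1--25.

[Sk] Skoda, H. : Fibr\'es holomorphes \`a base et \`a fibre de Stein.
Invent. Math. 43 (1977) 97--107.

[T] Tr\`eves, F. : {\sl Topological vector spaces, distributions and
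kernels}, Academic Press, 1967.

\end{document}
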